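# Convergence of the Real-Time Path Integral in Spaces with Curvature and Torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiziev and Kleinert obtained the Schrödinger equation in a space with torsion from a single time slice of a path integral. We show that, on a closed manifold, convergence of the product of the slices is governed by a Ricci tensor with explicit torsion corrections. The traceless torsion, which is absent from the Schrödinger equation, enters this tensor through a negative square. In every dimension $D\ge3$ and for every metric, it can be chosen to make the real-time path integral converge, or to make it diverge.

## I. Introduction

From DeWitt's work [1] onward, the Schrödinger equation in curved space has usually been extracted from a path integral by expanding one time slice to first order in its duration. Fiziev and Kleinert [2] gave a particularly short version of this argument that admits torsion. They label each autoparallel segment by its velocity, so that the slice becomes a Gaussian integral. Such a calculation identifies the equation which a limit should obey. It does not show that a limit exists, and in real time there is no positive measure to control the product of the slices.

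The rigorous real-time results on curved manifolds that come closest [3–5] use the Levi-Civita connection. They either insert a Van Vleck factor into the measure or restrict the manifold and the initial states.

In this note we keep the action and the measure of Ref. [2], allow an arbitrary metric connection, and give conditions for convergence and for divergence on $L^2$. The main consequence is that the part of the torsion which the one-slice calculation cannot see decides whether the path integral exists.

## II. Schrödinger Equation from the Sliced Integral

We put $\hbar=m=1$. In euclidean space a slice of duration $\epsilon$ is exactly the unitary operator $e^{i\epsilon\nabla^2/2}$, and no question of convergence arises.

Now let $\mathcal M$ be a closed connected manifold of dimension $D\ge2$, with a smooth Riemannian metric $g$ and a smooth metric connection $D_\mu$. Its torsion is $S_{\mu\nu}{}^\alpha=\Gamma_{[\mu\nu]}{}^\alpha$, and $S_\mu=S_{\mu\nu}{}^\nu$. Its Cartan curvature, which vanishes in Ref. [2], may be arbitrary. Bars refer to the Levi-Civita connection.

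Autoparallels obey $\bar D_t\dot q=-A(\dot q,\dot q)$, where $A(u,v)^\alpha=A^\alpha{}_{\mu\nu}u^\mu v^\nu$ and $A_{\alpha\mu\nu}=S_{\alpha\mu\nu}+S_{\alpha\nu\mu}$. This tensor satisfies

$$
A_{\alpha\mu\nu}=A_{\alpha\nu\mu},\qquad A_{(\alpha\mu\nu)}=0,\qquad A_{\alpha\mu}{}^{\mu}=2S_\alpha,\qquad A^\mu{}_{\mu\nu}=-S_\nu. \tag{1}
$$

Every tensor with the first two properties arises in this way, from the torsion $S_{\alpha\mu\nu}=\frac13(A_{\alpha\mu\nu}-A_{\mu\alpha\nu})$.

Let $\mathrm{Exp}_x\xi$ be the point reached at time one by the autoparallel that leaves $x$ with velocity $\xi$. The slice of Ref. [2] is

$$
T_\epsilon\psi(x)=\int_{T_x\mathcal M}\frac{d^D\xi}{(2\pi i\epsilon)^{D/2}}\;e^{i|\xi|^2/2\epsilon}\,\chi(x,\xi)\,\psi(\mathrm{Exp}_x\xi), \tag{2}
$$

where $d^D\xi$ is the euclidean volume of the tangent space. As in Refs. [3,4], we have given the integral a meaning by a *cutoff* $\chi$. This is a smooth function of compact support on $T\mathcal M$, with $0\le\chi\le1$ and $\chi=1$ near $\xi=0$. It is independent of $\epsilon$ and changes no term of the expansion in powers of $\epsilon$. The first-order term gives

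$$
i\partial_t\psi=-\tfrac12\Delta\psi,\qquad \Delta=D^\mu D_\mu=\bar\Delta-2S^\mu\partial_\mu. \tag{3}
$$

Each $T_\epsilon$ is bounded on $L^2$. This follows from the Schwarz inequality, because the time-one autoparallel flow is a diffeomorphism of $T\mathcal M$ that preserves $|\xi|$.

A slicing $\Pi=(\epsilon_1,\dots,\epsilon_N)$ has duration $t_\Pi=\sum\epsilon_j$ and mesh $|\Pi|=\max\epsilon_j\le1$. Put $T_\Pi=T_{\epsilon_N}\cdots T_{\epsilon_1}$. We use the following terms.

- The path integral *converges* if for every $\psi\in L^2$ there is a continuous curve $\psi_t$ in $L^2$ such that $\|T_\Pi\psi-\psi_{t_\Pi}\|\to0$ as $|\Pi|\to0$, uniformly for bounded $t_\Pi$. This is the notion used in Ref. [4].
- It *diverges* if $\|T_{\Pi_k}\psi\|\to\infty$ for some $\psi\in L^2$ and some slicings with $t_{\Pi_k}\to0$. This excludes convergence.

The tensor that distinguishes the two cases is

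$$
\boxed{P_{\mu\nu}=\bar R_{\mu\nu}+2\bar D^\alpha A_{\alpha\mu\nu}+2\bar D_{(\mu}S_{\nu)}-4S^\alpha A_{\alpha\mu\nu}-A_{\mu\alpha\beta}A_\nu{}^{\alpha\beta}} \tag{4}
$$

with the Ricci tensor $\bar R_{\mu\nu}$ positive on spheres. Its trace is

$$
P_\mu{}^\mu=\bar R+6\bar D^\mu S_\mu-8|S_\mu|^2-|A|^2. \tag{5}
$$

**Theorem 1.**

(a) *Suppose that $S_\mu=\partial_\mu\sigma$ and that $P$ is negative definite. There is an $r>0$ such that the path integral converges for every cutoff supported in $|\xi|<r$. The limit is the evolution (3), and with $t=t_\Pi$,*

$$
\|T_\Pi\psi-e^{it\Delta/2}\psi\|\le C\,t\,e^{Ct}\,|\Pi|\,\|\psi\|_{H^4}. \tag{6}
$$

(b) *If $P(v,v)>0$ for some tangent vector $v$, the path integral diverges for every cutoff. If $\int P_\mu{}^\mu\,d\mathrm{vol}>0$, it diverges even along slicings into equal steps.*

(c) *If the integrals $\int_\gamma S_\mu dq^\mu$ over geodesic segments $\gamma$ are unbounded, it diverges for every cutoff, along slicings into equal steps.*

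**Theorem 2.** *Let $D\ge3$. For every metric $g$ and every smooth function $\sigma$ on $\mathcal M$, there are two metric connections with $S_\mu=\partial_\mu\sigma$, and hence with the same equation (3), such that:*

- *for the first, the path integral converges for all cutoffs of sufficiently small support;*
- *for the second, it diverges for every cutoff.*

*The first assertion fails for $D=2$.*

Taking $\sigma=0$, we see that the Laplace–Beltrami evolution on any closed manifold of dimension at least three is the limit of a real-time path integral of the form (2). The limit has no scalar curvature term.

## III. Derivation of the Criterion

### A. The gain of one slice

For nearby points $x$ and $y=\mathrm{Exp}_x\xi$, define

$$
W(x,y)=\tfrac12|\xi|^2,\qquad d\mathrm{vol}(y)=J(x,y)\,d^D\xi,\qquad V(x,y)=\frac{\det(-\partial_x\partial_yW)}{\sqrt{g(x)g(y)}}.
$$

The function $W$ is symmetric, since autoparallels are reversible and have constant speed. Fix $r_0$ so small that on $|\xi|<r_0$ the maps $\mathrm{Exp}_x$ and $y\mapsto\partial_xW(x,y)$ are diffeomorphisms onto their images. There we define the *gain*

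$$
G(x,y)=-\log J-\tfrac12\log V. \tag{7}
$$

**Lemma 1.** *Let $v$ be the Riemann normal coordinate of $y$ centered at $x$. Then, uniformly in $x$,*

$$
W=\tfrac12\,\mathrm{dist}(x,y)^2+\tfrac1{24}|A(v,v)|^2+O(|v|^5), \tag{8}
$$

$$
G(x,y)=\int_y^xS_\mu dq^\mu+\tfrac1{12}P(v,v)+O(|v|^3), \tag{9}
$$

*where the integral runs along the shortest geodesic.*

*Proof.* Write $a=A(v,v)$, $S(v)=S_\mu v^\mu$ and $\mathrm{div}A=\bar D^\alpha A_{\alpha\mu\nu}$. Let $A_v$ be the matrix $u\mapsto A(v,u)$, and let $v\cdot A$ be the matrix $v^\mu A_{\mu\alpha\beta}$. By (1),

$$
\mathrm{tr}A_v=-S(v),\qquad A_v+A_v^{T}=-v\cdot A,\qquad \langle v,A(v,u)\rangle=-\tfrac12\langle u,a\rangle. \tag{10}
$$

In normal coordinates at $x$, the autoparallel equation gives

$$
v=\xi-\tfrac12A(\xi,\xi)-\tfrac16(\bar D_\xi A)(\xi,\xi)+\tfrac13A\big(\xi,A(\xi,\xi)\big)+O(|\xi|^4). \tag{11}
$$

Squaring, and using (1) and (10), we find $|v|^2=|\xi|^2+(\frac14-\frac13)|A(\xi,\xi)|^2+O(|\xi|^5)$. This is (8).

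Next differentiate (11), and use $\log\det(1+X)=\mathrm{tr}X-\frac12\mathrm{tr}X^2+\dots$. To second order,

$$
\log\det\frac{\partial v}{\partial\xi}=S(\xi)-\tfrac16\mathrm{div}A(\xi,\xi)+\tfrac13\bar DS(\xi,\xi)-\tfrac13S\big(A(\xi,\xi)\big)+\tfrac16\mathrm{tr}A_\xi^2.
$$

Substitute $\xi=v+\frac12a+\dots$ and add $\log\sqrt{g(y)}=-\frac16\overline{\mathrm{Ric}}(v,v)+\dots$. This yields

$$
\log J=S(v)+\tfrac16\Big[\big(2\bar DS-\mathrm{div}A-\overline{\mathrm{Ric}}\big)(v,v)+S(a)+\mathrm{tr}A_v^2\Big]+O(|v|^3). \tag{12}
$$

In the same coordinates, the term $\frac12\mathrm{dist}^2$ contributes the unit matrix to $-\partial_x\partial_yW$. The quartic term in (8) contributes its Hessian in $v$, up to $O(|v|^3)$. The Laplacian of $|a|^2$ with respect to $v$ is $8|A_v|^2+8S(a)$, so

$$
\log V=\tfrac16\overline{\mathrm{Ric}}(v,v)+\tfrac13|A_v|^2+\tfrac13S(a)+O(|v|^3). \tag{13}
$$

Finally, $\int_y^xS_\mu dq^\mu=-S(v)-\frac12\bar DS(v,v)+O(|v|^3)$. Combining this with (12) and (13), we obtain

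$$
G-\int_y^xS_\mu dq^\mu=\tfrac1{12}\Big[\big(\overline{\mathrm{Ric}}+2\,\mathrm{div}A+2\bar DS\big)(v,v)-4S(a)-2\,\mathrm{tr}A_v^2-2|A_v|^2\Big]+O(|v|^3).
$$

The last two terms in the bracket add up to $-|A_v+A_v^T|^2=-|v\cdot A|^2$. This proves (9). ∎

### B. The norm of one slice

For a smooth amplitude $b(x,y)$ with compact support in $|\xi|<r_0$, put

$$
I_\epsilon[b]\psi(x)=(2\pi i\epsilon)^{-D/2}\int e^{iW(x,y)/\epsilon}\,V^{1/2}\,b(x,y)\,\psi(y)\,d\mathrm{vol}(y).
$$

For a cutoff supported in this region, $T_\epsilon=I_\epsilon[\chi e^G]$.

We use the standard semiclassical calculus [6], including the sharp Gårding inequality. It states that an $\epsilon$-pseudodifferential operator $Q$ of order zero on a closed manifold, with nonnegative principal symbol, satisfies $\mathrm{Re}\langle Q\psi,\psi\rangle\ge-C\epsilon\|\psi\|^2$.

**Lemma 2.** *The operator $I_\epsilon[b]^*I_\epsilon[b]$ is $\epsilon$-pseudodifferential. Its principal symbol has compact support and equals $|b(x,y)|^2$ at the point $(y,-\partial_yW(x,y))$. Hence $\|I_\epsilon[b]\|$ is bounded for $0<\epsilon\le1$, and*

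$$
|b|\le1\quad\text{implies}\quad\|I_\epsilon[b]\|\le1+C\epsilon. \tag{14}
$$

*Proof.* The kernel of the product at $(y,y')$ is

$$
(2\pi\epsilon)^{-D}\int e^{i[W(x,y')-W(x,y)]/\epsilon}\sqrt{V(x,y)V(x,y')}\;\overline{b(x,y)}\,b(x,y')\,d\mathrm{vol}(x).
$$

For $y\neq y'$ the phase has no critical point in $x$. The kernel is therefore $O(\epsilon^\infty)$, with all derivatives, away from the diagonal.

Near the diagonal write the phase as $(y-y')\cdot\eta(x,y,y')/\epsilon$, where $\eta(x,y,y)=-\partial_yW$. Take $\eta$ as the integration variable. At $y=y'$ we have $V\,d\mathrm{vol}(x)\,d\mathrm{vol}(y')=d^D\eta\,d^Dy'$. The kernel thus has pseudodifferential form, with the stated symbol. Gårding's inequality for $1-I_\epsilon[b]^*I_\epsilon[b]$ gives (14). The bound for general $b$ follows by scaling. ∎

### C. Convergence

We prove Theorem 1(a). When $S_\mu=\partial_\mu\sigma$, we have $\Delta=e^{2\sigma}\bar D^\mu e^{-2\sigma}\partial_\mu$. This operator is self-adjoint for the norm $\|\psi\|_\sigma=\|e^{-\sigma}\psi\|$. The group $U_t=e^{it\Delta/2}$ therefore preserves both $\|\psi\|_\sigma$ and $\|\psi\|_\sigma+\|\Delta^2\psi\|_\sigma$. By ellipticity, the latter is equivalent to the $H^4$ norm.

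Conjugating the slice gives

$$
e^{-\sigma}T_\epsilon e^{\sigma}=I_\epsilon\big[\chi\,e^{G-\sigma(x)+\sigma(y)}\big].
$$

By (9) the exponent is $\frac1{12}P(v,v)+O(|v|^3)$. Since $P$ is negative definite and $\mathcal M$ is compact, the exponent is nonpositive on $|\xi|<r$ for some $r\le r_0$. For cutoffs supported there, (14) gives

$$
\|T_\epsilon\psi\|_\sigma\le e^{C\epsilon}\|\psi\|_\sigma. \tag{15}
$$

For smooth $\psi$, let $F_x(\xi)=\chi(x,\xi)\psi(\mathrm{Exp}_x\xi)$, and let $\Delta_\xi$ be the flat Laplacian of $T_x\mathcal M$. Then $T_\epsilon\psi(x)=(e^{i\epsilon\Delta_\xi/2}F_x)(0)$. Also $\Delta_\xi F_x(0)=\Delta\psi(x)$, because the second derivative of $\psi$ along an autoparallel is $\xi^\mu\xi^\nu D_\mu D_\nu\psi$. Taylor's formula gives the exact identity

$$
T_\epsilon\psi=\psi+\frac{i\epsilon}2\Delta\psi-\frac14\int_0^\epsilon(\epsilon-s)\,\big(e^{is\Delta_\xi/2}\Delta_\xi^2F_x\big)(0)\,ds. \tag{16}
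$$

By the chain rule, $(e^{is\Delta_\xi/2}\Delta_\xi^2F_x)(0)$ is a finite sum of terms $I_s[b]X\psi$. Here the $b$ are fixed smooth amplitudes and the $X$ are differential operators of order at most four. Lemma 2 bounds the $L^2$ norm of this sum by $C\|\psi\|_{H^4}$. Comparison with the Taylor expansion of $U_\epsilon$ gives

$$
\|(T_\epsilon-U_\epsilon)\psi\|_\sigma\le C\epsilon^2\|\psi\|_{H^4}. \tag{17}
$$

Insert (15) and (17) into

$$
T_\Pi-U_{t_\Pi}=\sum_jT_{\epsilon_N}\cdots T_{\epsilon_{j+1}}\,(T_{\epsilon_j}-U_{\epsilon_j})\,U_{\epsilon_1+\dots+\epsilon_{j-1}}.
$$

Since $\sum\epsilon_j^2\le t_\Pi|\Pi|$, we obtain (6). Convergence for all $\psi\in L^2$ follows from (15) and the density of $H^4$. ∎

### D. Divergence

Identify vectors with covectors. For $z=(y,p)$ with $|p|\le3$ and small $\tau>0$, define $\Phi_\tau z=(x,p')$ by

$$
\tau p=-\partial_yW(x,y),\qquad\tau p'=\partial_xW(x,y), \tag{18}
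$$

and let $\Phi_0$ be the identity. If $\varphi_\tau$ is the geodesic flow, then in local coordinates

$$
\Phi_\tau z=\varphi_\tau z+\tau^3\Theta(\tau,z),\qquad\Theta\text{ smooth}. \tag{19}
$$

To see this, put $x=y+\tau u$ and write (18) as

$$
p=-\tau^{-1}\partial_yW,\qquad p'=p+\tau^{-1}(\partial_x+\partial_y)W.
$$

Both right sides are smooth in $(y,u,\tau)$. At $\tau=0$ the first equation reads $p=g(y)u$, and the second has the form $p'=p+\tau\times(\text{smooth})$. With $\frac12\mathrm{dist}^2$ in place of $W$, the equations define $\varphi_\tau$. By (8), the difference $E=W-\frac12\mathrm{dist}^2$ vanishes to fourth order on the diagonal, and so does $(\partial_x+\partial_y)E$. By the implicit function theorem, including $E$ changes $u$ by $\tau^2$ times a smooth function. It therefore changes $x$ and $p'$ by $\tau^3$ times smooth functions, which is (19).

A *chain* is a finite sequence $z_j=(x_j,p_j)=\Phi_{\tau_j}z_{j-1}$ with $|p_j|\le3$. Its gain is $\mathcal G=\sum_jG(x_j,x_{j-1})$.

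**Lemma 3.** *For each cutoff there is a $\tau_0>0$ such that every chain with $0<\tau_j\le\tau_0$ satisfies*

$$
\liminf_{h\to0}\|T_{\tau_nh}\cdots T_{\tau_1h}\|\ge e^{\mathcal G}.
$$

*Proof.* Call an $L^2$-bounded family $f_h$ a packet at $z=(y,p)$ if it is $h$-microlocalized at $z$, up to errors $O(h^\infty)$ in $C^\infty$. A normalized Gaussian of width $\sqrt h$ and wave vector $p/h$ is an example. Up to such errors, a packet is a superposition of localized plane waves with wave vectors $k/h$, where $k$ is near $p$, and with coefficients of polynomial size in $1/h$.

Split $\chi=\chi_0+\chi_1$, where $\chi_0$ is a cutoff supported in $|\xi|<r_0$ and $\chi_1$ vanishes near $\xi=0$. For small $\tau$, the phase $|\xi|^2/2\tau+k\cdot\mathrm{Exp}_x\xi$ has no critical point in $\xi$ on the support of $\chi_1$. Integration by parts shows that $\chi_1$ contributes $O(h^\infty)$ to $T_{\tau h}f_h$.

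The remaining operator $I_{\tau h}[\chi_0e^G]$ is a Fourier integral operator with canonical map (18). It carries packets at $z$ to packets at $\Phi_\tau z$. Choose $\tau_0$ so small that $\chi_0=1$ on every step (18) with $\tau\le\tau_0$ and $|p|\le3$. Lemma 2 then gives

$$
\|T_{\tau h}f_h\|=e^{G(x,y)}\|f_h\|+o(1).
$$

Apply this $n$ times, with the chain held fixed as $h\to0$. ∎

The duration $h\sum\tau_j$ tends to zero with $h$. By the uniform boundedness principle, divergence follows once we have chains with arbitrarily large gain.

*Proof of Theorem 1(c).* Follow a unit-speed geodesic $\gamma$ of length $\ell$ by a chain of $n$ equal steps $\ell/n$. By (19), the chain stays within $O(n^{-2})$ of the geodesic. By (9), its gain tends to $\int_\gamma S_\mu dq^\mu$. These integrals change sign when $\gamma$ is reversed, so they are unbounded above. ∎

*Proof of Theorem 1(b).* Since $W$ is symmetric, reversing the order and the momenta of a chain gives another chain. The mean of the two gains is the *symmetric gain*

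$$
\tfrac12\sum_j\big[G(x_j,x_{j-1})+G(x_{j-1},x_j)\big].
$$

It suffices to make this quantity large. By (9), a step $\Phi_\tau$ starting from $(y,p)$ contributes

$$
\tfrac1{12}\tau^2P(p,p)+O(\tau^3). \tag{20}
$$

Let $\Sigma=\{1\le|p|\le2\}\subset T^*\mathcal M$, with the Liouville measure. Choose a smooth function $w:T^*\mathcal M\to[0,1]$ such that $f=w^2P(p,p)$ has mean $c>0$ on $\Sigma$. If $P$ has a positive direction, a bump function will do. If $\int P_\mu{}^\mu\,d\mathrm{vol}>0$, take $w=1$. Define

$$
F_s(z)=\varphi_{s(1-w(z))}\big(\Phi_{sw(z)}z\big).
$$

By (19), $F_s=\varphi_s+O(s^3)$ in $C^1$. For small $s$, the map $F_s$ is therefore injective on $|p|\le3$, changes $|p|$ by $O(s^3)$, and has Jacobian $1+O(s^3)$.

Fix $K>0$ and let $n=\lfloor K/s^2\rfloor$. For $j\le n$ and small $s$, the iterate $F_s^j$ changes $|p|$ on $\Sigma$ by $O(Ks)$ and has Jacobian $1+O(Ks)$. Its image lies within $O(Ks)$ of $\Sigma$ and has volume $\mathrm{vol}\,\Sigma+O(Ks)$. It thus differs from $\Sigma$ by a set of volume $O(Ks)$, and the mean of $f\circ F_s^j$ on $\Sigma$ is $c+O(Ks)$. Consequently the mean of

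$$
s^2\sum_{j<n}f\circ F_s^j
$$

tends to $Kc$ as $s\to0$. The remainders in (20) total $O(Ks)$. For small $s$ there is therefore an orbit of $F_s$ whose $\Phi$-steps have total symmetric gain at least $Kc/12-1$.

Fix this orbit and the durations of its pieces, and omit pieces of duration zero. Replace each geodesic piece by $n'$ equal $\Phi$-steps. As $n'\to\infty$, the resulting chain approaches the orbit, by (19). The added steps contribute $O(1/n')$ to the symmetric gain, by (20). We obtain a chain with symmetric gain at least $Kc/12-2$, and $K$ is arbitrary. When $w=1$ there are no geodesic pieces and all steps are equal. ∎

## IV. Choice of the Torsion

### A. Proof of Theorem 2

A tensor with the symmetries (1) and with $S=d\sigma$ is

$$
A_0(u,u)=\frac2{D-1}\big(|u|^2S-S(u)\,u\big). \tag{21}
$$

Put $A=A_0+\lambda B$, where $B$ has the same symmetries and is traceless. This leaves (3) unchanged, while (4) becomes

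$$
P(v,v)=P_0(v,v)+\lambda P_1(v,v)-\lambda^2|v\cdot B|^2,
$$

$$
P_1(v,v)=2\,\mathrm{div}B(v,v)-4S\big(B(v,v)\big)-2\langle v\cdot A_0,\,v\cdot B\rangle.
$$

If $v\cdot B=0$, then $B(v,v)=0$ by (10), and only the first term of $P_1$ remains. We shall find a $B$ such that

$$
\mathrm{div}B(v,v)<0\quad\text{whenever }|v|=1\text{ and }v\cdot B=0. \tag{22}
$$

This is enough. On a neighborhood of the set $\{v\cdot B=0\}$ in the unit sphere bundle, $P_1$ is then bounded above by a negative constant. Outside that neighborhood, $|v\cdot B|^2$ is bounded below by a positive constant. So $P$ is negative definite for large $\lambda$, and Theorem 1(a) applies.

For a unit vector $v$, the matrix $Y=v\cdot B$ is symmetric and traceless, with $Y(v,v)=0$. For $D\ge3$ every such matrix occurs. Indeed, take $v=e_1$, let $i,j,k\ge2$, and set

$$
B_{1ij}=Y_{ij},\qquad B_{i1j}=-\tfrac12Y_{ij},\qquad B_{11i}=Y_{1i},\qquad B_{i11}=-2Y_{1i},\qquad B_{111}=0.
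$$

Choose $B_{ijk}$ of the form (21) on $v^\perp$ to cancel the remaining trace. This is possible because $\dim v^\perp\ge2$.

*The case $D\ge4$.* The map $v\mapsto v\cdot B$ is a section of a vector bundle of rank $\frac12D(D+1)-2$ over the unit sphere bundle. By the surjectivity just shown and the parametric transversality theorem, this section is transverse to zero for generic $B$. The rank exceeds the dimension $2D-1$ of the base. Hence the section has no zeros, and (22) holds vacuously.

*The case $D=3$.* The traceless tensors $B$ form a five-dimensional space. In a local orientation they are given by $B(u,u)=u\times Hu$, with $H$ symmetric and traceless. The equation $v\cdot B=0$ says that $H$ commutes with $v\times$, that is,

$$
H=\kappa\,(3v\otimes v-1).
$$

The nonzero matrices of this form make up a submanifold of codimension two, and $H=0$ has codimension five. For generic $B$, therefore, $H$ has no zeros, and it takes this form exactly on a compact one-dimensional submanifold $\mathcal C\subset\mathcal M$. At each point of $\mathcal C$, the vector $v$ is unique up to sign and $\kappa\ne0$.

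Let $\Omega$ be a field of antisymmetric matrices that vanishes on $\mathcal C$. Rotate $B$ into

$$
B'(u,u)=e^\Omega B(e^{-\Omega}u,e^{-\Omega}u).
$$

This changes neither $\mathcal C$ nor the vectors $v$ along it. On $\mathcal C$ it changes $\mathrm{div}B(v,v)$ by a term linear in $\bar D\Omega$. For $\Omega=\phi\,\omega$, with a function $\phi$ vanishing on $\mathcal C$, the change is

$$
-2\big\langle\mathrm{grad}\,\phi,\,B(\omega v,v)\big\rangle=-3\kappa\,\big\langle\mathrm{grad}\,\phi,\,(\omega v)\times v\big\rangle.
$$

The normal plane of $\mathcal C$ contains a vector that is not parallel to $v$. Near any point of $\mathcal C$ we can therefore choose $\phi$ and $\omega$ to make the change negative. Combine these local choices by a partition of unity and multiply $\Omega$ by a large constant. The resulting $B'$ satisfies (22).

*The divergent connection.* Fix a unit vector $v$ at a point $x_0$. By the surjectivity above, there is a traceless $B_0$ with $B_0(v,v)\neq0$. Take $B=\phi B_0$, with $\phi(x_0)=0$ and $\mathrm{grad}\,\phi(x_0)=B_0(v,v)$. Then

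$$
P(v,v)=P_0(v,v)+2\lambda|B_0(v,v)|^2,
$$

which is positive for large $\lambda$. Theorem 1(b) applies.

*The case $D=2$.* There is no traceless $B$, so $A=A_0$. At a minimum of $\sigma$ we have $S=0$, $A=0$ and $\bar\Delta\sigma\ge0$. Equation (5) gives $P_\mu{}^\mu\ge\bar R$ there. On a surface of positive curvature, the path integral therefore diverges for every $\sigma$. ∎

### B. Examples

Consider a three-dimensional unimodular group with a left-invariant metric, or a compact quotient of it. There is an orthonormal invariant frame with $[e_1,e_2]=c_3e_3$ and cyclic permutations [7]. For invariant $u$ one has

$$
\bar D_{e_i}u=m_i\,e_i\times u,\qquad m_i=\tfrac12(c_1+c_2+c_3)-c_i,\qquad\bar R_{33}=2m_1m_2.
$$

Take $A(u,u)=u\times Hu$ with a constant $H=\mathrm{diag}(H_1,H_2,H_3)$. Then $S_\mu=0$ and $P$ is diagonal. Moreover,

$$
\mathrm{div}A(e_3,e_3)=-2\sum_im_i\langle e_i,A(e_i\times e_3,e_3)\rangle,\qquad|e_3\cdot A|^2=\tfrac12(H_1-H_2)^2.
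$$

It follows that

$$
P_{33}=2m_1m_2+2m_1(H_3-H_2)+2m_2(H_3-H_1)-\tfrac12(H_1-H_2)^2, \tag{23}
$$

with cyclic permutations for the other entries.

*The unit three-sphere.* Here $m_i=1$. For $H=\kappa\,\mathrm{diag}(1,0,-1)$,

$$
P=\mathrm{diag}\big(2+6\kappa-\tfrac12\kappa^2,\;\;2-2\kappa^2,\;\;2-6\kappa-\tfrac12\kappa^2\big).
$$

The path integral diverges for $|\kappa|<6+2\sqrt{10}$. For $|\kappa|>6+2\sqrt{10}$ it converges, for small cutoffs, to $e^{it\bar\Delta/2}$.

*Vanishing Cartan curvature.* The connection that makes the frame parallel is of the type considered in Ref. [2]. It has $H_i=m_i$, and (23) reduces to

$$
P_{33}=c_3\big(c_1+c_2-\tfrac32c_3\big).
$$

On $SU(2)$ all $c_i$ may be taken positive, and the smallest gives a positive entry of $P$. The path integral then diverges for every left-invariant metric.

On a compact quotient of $SL(2,\mathbb R)$ with $c=(1,1,-1)$, we find $P=-\frac12\,\mathrm{diag}(3,3,7)$, and the path integral converges for small cutoffs. Since $\bar R_{33}=\frac12>0$, slicing the same metric along geodesics gives a divergent integral.

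## V. Comparison with Earlier Derivations

The first two terms of (16) reproduce the result of Fiziev and Kleinert, and the quartic term of (8) is the torsion term in their expansion of the action. The tensor $P$ does not occur in their calculation. For a wave of wave vector $k$, the relevant step has length $\epsilon|k|$, so $P$ enters the gain as $\epsilon^2P(k,k)/12$. This is of second order in $\epsilon$ for a fixed state, but it is not small uniformly in $k$.

Kleinert [8] noted that the torsion vector spoils the hermiticity of (3) and that a weighted scalar product can restore it. We used such a weight in Section III C. The condition in Theorem 1(c) is the one known from the work of Mizohata and Ichinose on the Cauchy problem for Schrödinger-type equations [9]. Here it is derived for the sliced integral itself.

If the geodesic flow is Anosov, as it is in negative sectional curvature, a smooth one-form with zero integral over every closed geodesic is exact [10]. Bounded integrals over all geodesic segments force the integrals over closed geodesics to vanish. On such manifolds the gradient hypothesis of Theorem 1(a) is therefore necessary.

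Barros e Sá [11] pointed out that (3) retains only the trace of the torsion, although autoparallels depend on all of $A$. Theorem 2 shows where the remaining components act. By (5) and Theorem 1(b), a traceless torsion can give convergence only if $|A|^2\ge\bar R$ at every point.

In imaginary time and without torsion, Andersson and Driver [12] proved convergence of the corresponding geodesic approximation. In real time, Miyanishi [3] and Fukushima [4] use the Morette–Van Vleck amplitude [13], for which the gain vanishes identically. Fukushima obtains convergence on compact Riemannian manifolds, to an evolution with the additional potential $\bar R/12$. Section III C follows the stability and consistency scheme of Refs. [4,14]. Drago, Mazzucchi and Moretti [5] use the flat measure of the Cartan development on compact groups with bi-invariant metric, for states of finite energy. Dynin [15] treats metric-affine manifolds by a different, phase-space construction. To our knowledge, the torsion terms in (4) and their use in Theorem 2 are new.

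Three questions remain open here. We have not settled the borderline case in which $P$ is nonpositive but degenerate. We have not proved convergence for non-gradient torsion vectors whose geodesic integrals are bounded. Finally, our convergence results use a fixed cutoff of small support, and we make no claim about removing it.
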